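\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp dynamical limits of thermal multistability in cryogenic microcavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a microcavity heated by its own light must settle into one of the states predicted by the static theory of thermal multistability. Let $\Lambda$ be the largest rate at which absorption can sweep the resonance, in half linewidths per field decay time. For $\Lambda<54/(25\sqrt5)$, self-pulsing and chaos are impossible at any amplitude, for any temperature dependence of the resonance and for a broad class of nonlinear thermal environments. The constant is optimal in this class. The proof rests on a sharp bound on the lag of the intracavity intensity behind its Lorentzian value, which also limits the work done by radiation pressure. For linear heat diffusion we find the optimal kernel-independent range of validity of the slope criterion, $\Lambda\le16/(3\sqrt3)$. The multistable regimes caused by a thermal inversion are classified analytically.
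\end{abstract}
\maketitle

\textit{Introduction.---}
The resonance frequency of a cold silica microcavity passes through a maximum as its temperature rises \cite{Park,Arcizet}. Arcizet \textit{et al.} \cite{Arcizet} showed that absorption heating across this inversion produces up to three coexisting working points. They reproduced the effect by solving a static equation numerically, and used its onset to calibrate the heating. Static or adiabatic descriptions remain the usual tool for thermal bistability \cite{Carmon,Herr,Weckenmann}. They have also been applied to the defect-induced thermal nonlinearity of millikelvin mechanical resonators, for which the time-dependent problem was left open \cite{Metzger}.

Such descriptions cannot tell whether the cavity ever reaches a steady state. The question matters at low temperature, where the heat capacity collapses and the thermal response need not be slow. A delayed nonlinearity can make a cavity self-pulse or become chaotic \cite{Ikeda,Armaroli}. For a linear frequency shift with one relaxation time, the onset is known from linear stability analysis, and Leshem \textit{et al.} \cite{Leshem} found that in a Kerr resonator it requires a minimal heating rate. These analyses are local. They do not exclude large oscillations coexisting with a stable working point, a situation familiar in optomechanics \cite{Marquardt}.

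In this letter we give a global criterion with an optimal constant. It involves only the initial heating rate, and needs no knowledge of how the heat is subsequently evacuated. We use the method of storage functions \cite{Willems}, in the spirit of Popov's stability criterion \cite{Khalil}. The new ingredient is an explicit storage function for a driven cavity that is valid at all amplitudes and gives the best possible bound. We then complete the theory of the multistability of Ref.~\cite{Arcizet} and draw a consequence for mechanical oscillators.

\textit{Model.---}
Time is measured in units of $1/\Omega_{\rm c}$, where $\Omega_{\rm c}$ is the field decay rate, and frequencies in half linewidths. As in Ref.~\cite{Arcizet}, the normalized field obeys
\begin{equation}
\dot\alpha=(-1+i\varphi)\alpha+1,\qquad I=|\alpha|^2,\qquad \varphi=\varphi_l-f(\theta).
\label{field}
\end{equation}
Here $\varphi_l$ is the fixed laser detuning, $\theta$ measures the heating of the optical mode, and the resonance shift $f$ is any $C^2$ function. The linewidth is constant, and the Kerr effect and radiation pressure are neglected. The field is bounded, since $|\alpha|$ decreases whenever it exceeds $1$. We consider two descriptions of heat transport.

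(A) \textit{Linear diffusion.} The temperature rise is $\theta(t)=\mu\int_{-\infty}^t\chi(t-t')I(t')\,dt'$, with a bounded past intensity, where $\mu$ is the static heating at resonance. This is the model of Ref.~\cite{Arcizet}. We take
\begin{equation}
\chi(t)=\int\gamma e^{-\gamma t}\,d\rho(\gamma),\qquad \bar\gamma\equiv\chi(0^+)<\infty,
\end{equation}
with $\rho$ any probability measure on $(0,\infty)$. An expansion in diffusion eigenmodes gives this form in any geometry, provided heat is deposited and sensed with the same spatial profile. Equivalently, $\theta=\int y_\gamma\,d\rho$ with $\dot y_\gamma=\gamma(\mu I-y_\gamma)$, and the $y_\gamma$ are uniformly bounded.

(B) \textit{Nonlinear transport.} Any finite number of thermal nodes obey
\begin{equation}
c_j(y_j)\,\dot y_j=p_jI-\frac{\partial W}{\partial y_j},\qquad \theta=\sum_jp_jy_j,
\label{network}
\end{equation}
with $c_j>0$ of class $C^1$ and $W$ of class $C^2$. For a body with temperature-dependent conductivity $\kappa(T)$, one takes $y_j=\int^{T_j}\kappa\,dT$ and $W=\sum_{j<k}g_{jk}(y_j-y_k)^2/2+\sum_j\int^{y_j}q_j\,dy$. The heat capacities and the local cooling laws $q_j$ are then arbitrary. When the mode volume is a single node, only its $p_j$ is nonzero. We consider trajectories whose temperatures stay in a compact range, and all suprema below are taken over that range.

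Both descriptions satisfy
\begin{equation}
\dot W=I\dot\theta-\sigma,\qquad \dot\theta^2\le b\,\sigma .
\label{balance}
\end{equation}
In case (A), $W=\int y_\gamma^2\,d\rho/2\mu$, $\sigma=\int\dot y_\gamma^2\,d\rho/(\mu\gamma)$ and $b=\mu\bar\gamma$. Differentiation under the integrals is allowed because $\bar\gamma$ is finite. In case (B), $\sigma=\sum_jc_j\dot y_j^2$ and $b=\sup\sum_jp_j^2/c_j$. The equality in (\ref{balance}) follows by substitution, and the inequality is that of Cauchy and Schwarz. The control parameter is
\begin{equation}
\Lambda=b\,\sup|f'| .
\end{equation}
For example, an isothermal resonator with heat capacity $c(T)$, absorbed power $P_{\rm abs}(T)I$ and cooling power $q(T)$ takes the form (\ref{network}) in the variable $y=\Omega_{\rm c}\int^T(c/P_{\rm abs})\,dT$. One gets $\dot y=I-q/P_{\rm abs}$ and, with $\nu_o$ the resonance frequency,
\begin{equation}
\Lambda=\sup_T\ \frac{2\pi\,|d\nu_o/dT|\,P_{\rm abs}}{c\,\Omega_{\rm c}^2}.
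\label{physical}
\end{equation}

\textit{Lag of the intracavity intensity.---}
We first let $\varphi(t)$ be an arbitrary $C^1$ function. If the detuning were frozen, the field would relax to $a=1/(1-i\varphi)$ and the intensity to the Lorentzian $\ell=1/(1+\varphi^2)$. Define the deviations $\beta=\alpha-a$ and $D=I-\ell$, and set
\begin{equation}
V=k\,|\beta|^2+\frac5{12}D^2,\qquad k=\frac5{27}(5+3\ell).
\label{storage}
\end{equation}
\textit{Every solution of the field equation satisfies}
\begin{equation}
\dot V+D^2\le\mathcal C^2\dot\varphi^2,\qquad \mathcal C=\frac{25\sqrt5}{54}\approx1.035 .
\label{lag}
\end{equation}
\textit{In particular $\oint D^2dt\le\mathcal C^2\oint\dot\varphi^2dt$ in any periodic regime, and no smaller constant has this property.}

To prove this, write $\beta=X+iY$, $u=\ell\dot\varphi$, $S=2\varphi\ell$ and $U=2\ell-1$, so that $a=\ell+iS/2$, $a^2=\ell(U+iS)$ and $S^2=4\ell(1-\ell)$. From $\dot\beta=-(1-i\varphi)\beta-ia^2\dot\varphi$ and $\dot I=2\,{\rm Re}\,\alpha-2I$ one obtains
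\begin{equation}
\frac{d|\beta|^2}{dt}=-2|\beta|^2+2u(SX-UY),\qquad \dot\ell=-Su,\qquad \dot D=2(X-D)+Su .
\label{exact}
\end{equation}
The derivative of $V$ contains one cubic term, $\dot k|\beta|^2=-\frac59Su|\beta|^2$. Expanding $I=|a+\beta|^2$ gives the exact relation
\begin{equation}
|\beta|^2=D-2\ell X-SY,
\end{equation}
which turns that term into a quadratic one. Hence, with no assumption on the amplitude,
\begin{align}
\dot V+D^2={}&-2k(X^2+Y^2)-\frac23D^2+\frac53DX\nonumber\\
&+u\left[\frac{10}{27}(5+6\ell)SX+\frac{10}{27}(5-\ell-12\ell^2)Y+\frac5{18}SD\right].
\end{align}
Completing the squares in $D$, then in $X$ and $Y$, yields
\begin{align}
\dot V+D^2={}&w(\ell)\,\dot\varphi^2-\frac23\left(D-\frac54X-\frac5{24}Su\right)^2
-\frac{5(35+48\ell)}{216}\left(X-\frac{(95+96\ell)Su}{2(35+48\ell)}\right)^2\nonumber\\
&-2k\left(Y-\frac{(5-\ell-12\ell^2)u}{2(5+3\ell)}\right)^2,
\label{squares}
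\end{align}
where
\begin{align}
w(\ell)&=\ell^2S^2\left[\frac{25}{864}+\frac{5(95+96\ell)^2}{864(35+48\ell)}\right]
+\frac{5\ell^2(5-\ell-12\ell^2)^2}{54(5+3\ell)}\nonumber\\
&=\frac{5\ell^2\,(875+12350\ell+13855\ell^2-9492\ell^3-12276\ell^4)}{54\,(35+48\ell)(5+3\ell)} .
\end{align}
Subtracting this from $\mathcal C^2=3125/2916$ gives the factorization
\begin{equation}
\mathcal C^2-w(\ell)=\frac{5\,(6\ell-5)^2\,(4375+19125\ell+41310\ell^2+44928\ell^3+18414\ell^4)}{2916\,(35+48\ell)(5+3\ell)} .
\end{equation}
The right-hand side is nonnegative for $\ell>0$, which proves (\ref{lag}).

For optimality, consider a small modulation $\delta\varphi\propto e^{st}$ about a constant detuning. Linearizing the field equation gives
\begin{equation}
\delta I=-\frac{2\varphi\ell}{(s+1)^2+\varphi^2}\,\delta\varphi .
\label{response}
\end{equation}
As $s\to0$ this implies $D\simeq4\varphi\ell^3\dot\varphi$, and the coefficient equals $\mathcal C$ at $\varphi=1/\sqrt5$. Thus no waveform, however large or fast, produces more lag per unit sweep rate than a slow and weak modulation at this detuning.

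\textit{Absence of self-pulsing.---}
Our main result is the following. \textit{In both cases (A) and (B), if}
\begin{equation}
\Lambda<\Lambda_{\rm c}=\frac1{\mathcal C}=\frac{54}{25\sqrt5}\approx0.966,
\label{main}
\end{equation}
\textit{then every trajectory approaches the set of steady states, for every laser detuning. It converges to a single steady state if these are isolated. In case (B), $\Lambda_{\rm c}$ cannot be replaced by any larger number, even for one node.}

Let $L=\sup|f'|$, which we may assume positive, and define
\begin{equation}
E=W-\Psi(\theta)+\frac{V}{2\mathcal CL},\qquad
\Psi(\theta)=\int_0^\theta\frac{d\theta'}{1+[\varphi_l-f(\theta')]^2}.
\end{equation}
We have $\dot\Psi=\ell\dot\theta$ and $|\dot\varphi|\le L|\dot\theta|$. Equations (\ref{balance}) and (\ref{lag}) then give
\begin{align}
\dot E&\le D\dot\theta-\sigma+\frac{\mathcal CL}{2}\dot\theta^2-\frac{D^2}{2\mathcal CL}\nonumber\\
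&=\mathcal CL\dot\theta^2-\sigma-\frac{(D-\mathcal CL\dot\theta)^2}{2\mathcal CL}
\ \le\ -(1-\mathcal C\Lambda)\,\sigma .
\label{lyapunov}
\end{align}

In case (B), LaSalle's invariance principle \cite{Khalil} shows that $\sigma=0$ on the limit set of the trajectory. There the temperatures are constant, and so is $\varphi$. The only solution of the field equation that is bounded for all times is then $\alpha=a$. The limit set therefore consists of steady states. It is connected, so it is a single point when they are isolated.

In case (A), $E$ is bounded, so (\ref{lyapunov}) and (\ref{balance}) show that $\dot\theta$ and $\dot\varphi$ are square integrable. Since
$|\beta(t)|\le e^{-t}|\beta(0)|+\int_0^te^{-(t-t')}|\dot\varphi(t')|\,dt'$,
we get $\beta\to0$. It follows that $D\to0$ and $\dot I=2(X-D)\to0$. Each difference $z_\gamma=y_\gamma-\mu I$ obeys $\dot z_\gamma=-\gamma z_\gamma-\mu\dot I$ and hence tends to zero. Dominated convergence gives $\theta-\mu\ell\to0$. The limit points of $\theta$ thus form a connected set of solutions of the static equation $\theta=\mu\ell$, and the conclusion follows.

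The same function decides stability in case (B). The steady states are the critical points of the static potential $W-\Psi$, with $\beta=0$. An isolated one that is a local minimum of this potential is a strict local minimum of $E$, and is asymptotically stable. Any other isolated one is unstable. Indeed, there are initial conditions arbitrarily close to it with lower $E$. They cannot converge to it, and so they must leave a fixed neighborhood.

It remains to show optimality. Take one node, with $\dot y=I-h(y)$ and $f=\Lambda y$. Place a working point at $y=0$ with detuning $\varphi<0$, by choosing $\varphi_l=\varphi$ and $h(y)=\ell(\varphi)+\gamma y$ near $y=0$. By (\ref{response}), its characteristic equation is
\begin{equation}
(s+\gamma)\left[(s+1)^2+\varphi^2\right]+2|\varphi|\ell\Lambda=0 .
\end{equation}
Suppose $\omega^2\equiv1+\varphi^2+2\gamma>0$ and $\gamma>-2$. The roots are $\pm i\omega$ and $-(2+\gamma)$ when $\Lambda$ equals
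\begin{equation}
\Lambda_{\rm H}=\frac{(1+\varphi^2)\left[(1+\gamma)^2+\varphi^2\right]}{|\varphi|}.
\label{hopf}
\end{equation}
For $\gamma>0$ this is the known instability of a nonlinearity with one relaxation time \cite{Ikeda,Armaroli,Leshem}. At $s=i\omega$ we have $ds/d\Lambda=|\varphi|\ell/[\omega^2-i\omega(2+\gamma)]$, whose real part is positive. A simple pair of roots thus crosses the imaginary axis transversally, with no other root on it. By Hopf's theorem \cite{Marsden}, nonconstant periodic solutions exist for values of $\Lambda$ arbitrarily close to $\Lambda_{\rm H}$. For $\varphi^2=1/5$ and $\gamma\downarrow-3/5$, Eq.~(\ref{hopf}) gives $\Lambda_{\rm H}\downarrow54/(25\sqrt5)$. This completes the proof.

The extremal example has $\gamma<0$, meaning that $q/P_{\rm abs}$ decreases over some temperature interval. This happens if absorption grows faster than cooling, or if a cooling channel degrades on heating. Condition (\ref{main}) is therefore the best guarantee available when the cooling law is unknown.

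\textit{Optical multistability.---}
We now specialize to case (A). Steady states have $\theta=\mu\ell$, and are the solutions of
\begin{equation}
\varphi_l=\Phi(\varphi)\equiv\varphi+f(\mu\ell).
\end{equation}
The slope of this curve is $\Phi'=1+g\ell$, with $g=-2\varphi\theta f'(\theta)$. The usual slope criterion declares a branch stable when $\Phi'>0$. \textit{For every kernel and every $f$, branches with $\Phi'<0$ are unstable, and branches with $\Phi'>0$ are linearly stable if}
\begin{equation}
\Lambda\le\frac{16}{3\sqrt3}\approx3.079 .
\label{local}
\end{equation}
\textit{This constant is optimal.}

By (\ref{response}), the growth rates of perturbations solve
\begin{equation}
(s+1)^2+\varphi^2+g\int\frac{\gamma\,d\rho}{s+\gamma}=0 .
\end{equation}
Consider first real $s\ge0$. If $g\ge0$, the left-hand side is positive. If $g<0$, it increases from $\Phi'/\ell$ to infinity. So there is a positive root when $\Phi'<0$, and no nonnegative root when $\Phi'>0$.

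Next let $s=r+i\omega$ with $r\ge0$ and $\omega\ne0$. The imaginary part of the equation reads $2(1+r)=g\int\gamma\,d\rho/|s+\gamma|^2$. This forces $g>0$ and $\omega^2<g\bar\gamma/2$. The real part then gives $\omega^2>1+\varphi^2$. Since $g\bar\gamma\le2|\varphi|\ell\Lambda$, such a root requires
\begin{equation}
\Lambda>\frac{(1+\varphi^2)^2}{|\varphi|}\ge\frac{16}{3\sqrt3},
\end{equation}
which proves the criterion. Conversely, for a single exponential kernel, Eq.~(\ref{hopf}) with $\varphi^2=1/3$ and $\gamma\downarrow0$ gives unstable branches of positive slope arbitrarily close to this bound.

To count the branches, suppose that $f'>0$ below an inversion point $\theta^\star>0$, that $f'<0$ above it, and that $\ln|f'|$ is concave on each side. A parabolic shift is one example. A turning point $\Phi'=0$ requires $\varphi f'>0$ and
\begin{equation}
2\theta|f'(\theta)|\sqrt{\ell(1-\ell)}=1,\qquad \ell=\theta/\mu .
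\label{fold}
\end{equation}
At fixed $\mu$, the logarithm of the left-hand side is strictly concave in $\theta$ on each side of $\theta^\star$. There are therefore at most two turning points with $\theta<\theta^\star$ and $\varphi>0$, which bound a cold hysteresis loop. There are at most two with $\theta>\theta^\star$ and $\varphi<0$, which bound a hot loop. Hence \textit{there are at most five steady states, of which at most three are stable}. In particular they are isolated, and under (\ref{main}) every trajectory converges to one of them.

A loop exists when the left-hand side of (\ref{fold}) exceeds $1$ somewhere on the corresponding side. This occurs at some power if and only if $\theta|f'|>1$ somewhere on that side. The region where the left-hand side exceeds $1$ is convex in the $(\theta,\ell)$ plane, so each loop exists on a single interval of $\mu=\theta/\ell$.

When both loops are present, label the turning points $\varphi_1<\varphi_2<0<\varphi_3<\varphi_4$ and put $\Phi_i=\Phi(\varphi_i)$. The hot loop spans $[\Phi_2,\Phi_1]$ and the cold loop spans $[\Phi_4,\Phi_3]$. We have $\Phi_1<f(\theta^\star)$, because $\varphi_1<0$ and $f$ is maximal at $\theta^\star$. We also have $\Phi_3>f(\theta^\star)$, because $\Phi$ increases up to $\varphi_3$ from the positive detuning at which $\theta=\theta^\star$. The loops therefore overlap, giving tristability, exactly when $\Phi_4<\Phi_1$. At a turning point $d\Phi_i/d\mu=\ell f'$, so $\Phi_1-\Phi_4$ strictly decreases with power. Tristability can thus give way to the double bistability seen in Ref.~\cite{Arcizet}, but the reverse never happens as the power is raised.

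For the parabola $f=f_\star(2x-x^2)$, with $x=\theta/\theta^\star$ and $M=\mu/\theta^\star$, Eq.~(\ref{fold}) becomes $16f_\star^2x^3(1-x)^2(M-x)=M^2$. Loops are born or disappear at its double roots, where $3/x+2/(x-1)=1/(M-x)$. Their boundaries are therefore
\begin{equation}
M=\frac{2x(3x-2)}{5x-3},\qquad f_\star^2=\frac{(3x-2)^2}{4x^2(x-1)^3(5x-3)},
\label{cusp}
\end{equation}
with $0<x<3/5$ for the cold loop and $x>1$ for the hot one. The cold loop requires $f_\star>2$. For large $f_\star$ the hot loop appears at $M\simeq1+\frac34f_\star^{-2/3}$.

Reference~\cite{Arcizet} estimates the static heating by identifying this onset with $M=1$, which underestimates it by the factor $M$. The shift of $350$\,MHz and the linewidth of $28$\,MHz quoted there correspond to $f_\star=25$. Equation (\ref{cusp}) then gives $x\approx1.06$ and $M\approx1.09$. This figure is only indicative, since the measured curve is not a parabola.

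With the same linewidth, $\mu=16.7$\,K, and the quoted slope of $135$\,MHz/K taken as a bound, we find $\Lambda\lesssim1.83\,\mu{\rm s}/\tau_0$. Here $\tau_0=1/(\bar\gamma\Omega_{\rm c})$ is the initial rise time of the thermal step response. Within model (A), convergence from all initial conditions is guaranteed for $\tau_0\gtrsim1.9\,\mu$s, and the slope criterion for $\tau_0\gtrsim0.6\,\mu$s. This time was not reported, so we do not claim that the device met either condition.

\textit{Mechanical consequences.---}
Inequality (\ref{lag}) does not depend on what moves the resonance. Let it be moved instead by a mechanical coordinate $\xi$ of mass $m$, with $\varphi=\varphi_l+G\xi/\Omega_{\rm c}$ and $G>0$. The radiation pressure force is $\hbar Gn_{\max}I$, where $n_{\max}$ is the photon number at resonance. In a periodic regime $\oint\ell\,d\xi=0$, so only $D$ does work. Returning to physical time, (\ref{lag}) and the Cauchy--Schwarz inequality give
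\begin{equation}
\left|\oint\hbar Gn_{\max}I\,d\xi\right|\le m\Gamma_{\max}\oint\left(\frac{d\xi}{dt}\right)^2dt,\qquad
\Gamma_{\max}=\frac{25\sqrt5}{54}\,\frac{\hbar G^2n_{\max}}{m\Omega_{\rm c}^2}.
\label{work}
\end{equation}
The rate $\Gamma_{\max}$ is the well-known maximum of the linear optical damping of a slow oscillator \cite{Aspelmeyer}. Equation (\ref{work}) shows that it bounds the damping and the antidamping for every amplitude and waveform.

Now let the oscillator have any smooth potential and a friction rate $\Gamma(\xi,d\xi/dt)\ge\Gamma_{\min}$. This allows for an amplitude-dependent friction, such as that caused by the saturation of structural defects in glass. Equation (\ref{balance}) holds with $\theta=\xi$, with $W$ the mechanical energy divided by $\hbar Gn_{\max}$, and with $\mathcal C\Lambda=\Gamma_{\max}/\Gamma_{\min}$. By (\ref{lyapunov}) and LaSalle's principle, every bounded motion approaches the set of equilibria when $\Gamma_{\min}>\Gamma_{\max}$. The bound is uniform in the mechanical frequency, and is therefore conservative for resolved-sideband devices.

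Two questions remain open. For linear heat diffusion alone, we have only located the optimal threshold for global convergence between $54/(25\sqrt5)$ and $16/(3\sqrt3)$. We have also not treated the simultaneous action of shifts with different dynamics, such as refraction, expansion and radiation pressure. The lag bound (\ref{lag}) still holds in that situation and is a natural starting point for it.

\end{document}
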